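\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{letter}{Theorem}
\renewcommand{\theletter}{\Alph{letter}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OH}{\mathrm{OH}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ten}{\otimes}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[The Junge--Parcet embedding theorem]
{An elementary proof of the Junge--Parcet embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Junge and Parcet showed that $X_1\ten_h X_2$ is completely isomorphic to a subspace of the predual of a QWEP von Neumann algebra whenever $X_1$ is a subspace of a quotient of $R\oplus\OH$ and $X_2$ is a subspace of a quotient of $C\oplus\OH$. This covers $\ell_q$ and the Schatten classes $S_q$ for $1<q\le2$. We give a short proof by matrix calculus. In finite dimensions the embedding is explicit: one tensors with a fixed matrix of rank two and averages independent copies with random signs. The proof needs no free probability, no noncommutative Khintchine inequality and no earlier embedding of $\OH$.
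\end{abstract}

\maketitle

\section*{Introduction}

Many structural results on $L_p$ spaces are proved by choosing suitable random variables. L\'evy's $q$-stable variables span a copy of $\ell_q$ in $L_1$, and Bretagnolle, Dacunha-Castelle and Krivine \cite{BDK} extended this to an embedding of $L_q$ in $L_p$ for $1\le p<q\le2$. For operator spaces the norms have to be compared with matrix coefficients as well, and the random variables become noncommutative. Junge \cite{J1} settled the Hilbertian case by embedding Pisier's space $\OH$ in a von Neumann algebra predual; see \cite{J2,HM} for later constructions and \cite{X} for the column and row spaces $C_q$ and $R_q$. Junge and Parcet \cite{JP1} then answered a question of Pisier as follows.

\begin{letter}[Junge--Parcet]\label{A}
For $1<q\le2$, the operator spaces $S_q$ and $\ell_q$ embed completely isomorphically in the predual of a $\mathrm{QWEP}$ von Neumann algebra, with constants independent of $q$.
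\end{letter}

They deduced this from a theorem on Haagerup tensor products, stated below as Theorem \ref{C}. That is the main result proved in \cite{JP1}, and our purpose is to give a simpler proof of it. The extension to arbitrary $L_q(\mathcal M)$ and to $L_p$ targets, announced in \cite{JP1} and carried out in \cite{JP2,JP3}, is not treated here.

As in \cite{JP1}, everything comes down to one family of finite-dimensional spaces. Let $d\ge0$ be a diagonal matrix in $M_n$. Write $R(d)$ and $C(d)$ for $\C^n$ regarded as the quotient of $R_n\oplus\OH_n$ and of $C_n\oplus\OH_n$, respectively, under $(\xi,\eta)\mapsto\xi+d^{1/4}\eta$. Put
\[
X(d)=R(d)\ten_h C(d),
\]
and identify it with $M_n$ by $\delta_i\ten\delta_j=e_{ij}$. Its norm is an infimum over decompositions into four terms. Junge and Parcet place $X(d)$ in an $\OH$-valued $L_1$ space over a free product. This takes a mixed-norm inequality for free variables, based on the amalgamated Voiculescu inequality and on interpolation of conditional $L_p$ spaces. A vector-valued form of the embedding of $\OH$ finishes their argument. We replace both steps by a formula. On $\ell_2(\{0,1,2,\dots\})$ let
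\[
\omega=\sum_{j\ge0}4^{-j}e_{jj},
\qquad
g=e_{00}+\sum_{j\ge1}2^{-j/2}(e_{j0}+e_{0j}).
\]

\begin{letter}\label{B}
Suppose that $N=\tr(d\ten\omega)=\frac43\tr d$ is a positive integer. Let $\varphi=(d\ten\omega)/N$, and let $\varepsilon_1,\dots,\varepsilon_N$ be independent uniform signs. Then
\[
J_d(x)=\frac1N\sum_{k=1}^N\varepsilon_k\,
\varphi^{\ten(k-1)}\ten(x\ten g)\ten\varphi^{\ten(N-k)}
\]
defines an embedding $J_d:X(d)\to L_1(\{\pm1\}^N;S_1)\subset S_1$ with $\|J_d\|_{cb}\le16$ and $\|J_d^{-1}\|_{cb}\le16$.
\end{letter}

Here is the idea. With coefficients in $M_m$, consider the positive matrices $a\ten d+\rho$, where $a\in M_m$ and $\rho\in M_m\ten M_n$ are positive of trace at most one. As $P,Q$ range over these matrices, the four terms of $X(d)$ merge into the single expression $P^{1/4}wQ^{1/4}$, with $w$ Hilbert--Schmidt. The $L_1$ norm of a sum of independent copies has three terms. For copies of $x\ten g$ these merge into
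\[
(P\ten\omega)^{1/2}r+c\,(Q\ten\omega)^{1/2},
\]
with $r,c$ Hilbert--Schmidt, because $g$ lives on one row and one column. For fixed $P$ and $Q$ the two expressions can be compared entry by entry, and the comparison is a geometric series. A limit along an ultrafilter then gives the general statement.

\begin{letter}[Junge--Parcet]\label{C}
If $X_1$ and $X_2$ are subspaces of quotients of $R\oplus\OH$ and of $C\oplus\OH$, respectively, then there are a $\mathrm{QWEP}$ von Neumann algebra $\mathcal A$ and a completely isomorphic embedding
\[
J:X_1\ten_hX_2\longrightarrow L_1(\mathcal A).
\]
\end{letter}

Our proof gives $\|J\|_{cb}\|J^{-1}\|_{cb}\le300$.

Several ingredients have precedents. The reduction to $X(d)$ and the limit follow \cite{JP1}. The closest earlier construction is in \cite[Chapter 8]{JP2}, summarized in \cite[Section 1]{JP3}. It also reaches a three-term norm by tensoring with a fixed element. That element comes from an Araki--Woods factor, and the comparison of norms rests on the mixed-norm theory. What is new here is the matrix $g$ and the direct comparison through $a\ten d+\rho$. The three-term inequality is due to Junge \cite[Theorem 0.1]{J2}; we give a short proof of the case we need. Lemma \ref{means} is a dyadic version of the Pusz--Woronowicz formula \cite{PW}, whose relevance to $\OH$ was discovered in \cite{J1}.

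Section \ref{S1} contains the known argument showing that Theorem \ref{C} applies to $S_q$; it is needed only for Theorem \ref{A}. Section \ref{S2} proves the three-term inequality. Section \ref{S3} proves Theorems \ref{B}, \ref{C} and \ref{A}, in that order.

\subsection*{Background and notation}

We write $\|\cdot\|_p$ for Schatten norms and $\D_k$ for the set of positive matrices in $M_k$ of trace \emph{at most} one. Duality is bilinear and coordinatewise, so $R^*=C$, $\OH^*=\OH$ and $S_1=R\ten_hC$. The space $L_1(\mathcal A)$ is the operator space predual of $\mathcal A$. Our algebra $\mathcal A$ will be isomorphic to its opposite, so the other customary convention gives the same result. An unmarked sum of operator spaces is the $\ell_1$-sum; other choices affect only constants. Inverses of embeddings are taken on their ranges. We set
\[
S_1^m(X)=R_m\ten_hX\ten_hC_m,
\]
identified with $M_m\ten X$ by $\delta_s\ten x\ten\delta_t=e_{st}\ten x$. We use the following standard facts; see \cite{ER,P1,P2,P3}.

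\begin{itemize}
\item[(F1)] The Haagerup tensor product is associative, injective and projective, and it is self-dual in finite dimensions. For $E=R,C,\OH$ we have $E_k\ten_hE_l=E_{kl}$, and every contraction $E_k\to E_l$ is a complete contraction.

\item[(F2)] $S_1^m(X^*)=M_m(X)^*$ and $S_1^m(S_1(H))=S_1(\C^m\ten H)$. The cb-norm of $u:X\to Y$ is the supremum over $m$ of $\|id\ten u:S_1^m(X)\to S_1^m(Y)\|$. By injectivity this also applies to the inverse of an embedding.

\item[(F3)] For $k\times k'$ matrices $z_i$ and $0\le\eta\le1$,
\[
\Big\|\sum_iz_i\ten\delta_i\Big\|_{M_{k,k'}([C,R]_\eta)}^2
=\sup_{a\in\D_k,\ b\in\D_{k'}}\sum_i\big\|a^{\eta/2}z_ib^{(1-\eta)/2}\big\|_2^2
\]
\cite[Theorem 8.4]{P1}. Outside Section \ref{S1} we use only $\eta=\frac12$, which is the usual formula for the norm of $\OH$.

\item[(F4)] The bidual of a QWEP $C^*$-algebra, in particular of an injective von Neumann algebra, is QWEP \cite{K}; see also \cite[Proposition 4.1]{O}.
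\end{itemize}

\numberwithin{equation}{section}

\section{On the spaces $C_q$ and $R_q$}\label{S1}

Recall that $C_q=[C,R]_{1/q}$ and $R_q=[R,C]_{1/q}$. The next lemma and its proof are a variant of \cite[Exercise 7.9]{P3}; compare \cite{X} and \cite[Section 1]{JP1}.

\begin{lemma}\label{exercise}
For $1<q\le2$, the space $C_q$ embeds in a quotient of $R\oplus\OH$, and $R_q$ in a quotient of $C\oplus\OH$, with cb-distortion at most $\sqrt2$.
\end{lemma}

\begin{proof}
Since $C_2=R_2=\OH$, assume $q<2$ and put $\theta=2/q'$. By reiteration, $C_q^*=[C,R]_{\theta/2}=[C,\OH]_\theta$. Let $\mu$ be harmonic measure at $\theta$ on the boundary $\partial_0\cup\partial_1$ of the strip $0<\operatorname{Re}z<1$. Let $G$ consist of the bounded continuous $\ell_2$-valued functions on the closed strip that are analytic inside. Taking boundary values, we regard $G$ as a subspace of
\[
L_2(\partial_0,\mu;\ell_2)_c\oplus_\infty L_2(\partial_1,\mu;\ell_2)_{oh}=C\oplus_\infty\OH.
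\]
By (F3), an element $f\in M_k(G)$ satisfies
\[
\|f\|^2=\sup_{a,b\in\D_k}\max\Big\{\int_{\partial_0}\|fb^{1/2}\|_2^2\,d\mu,\ \int_{\partial_1}\|a^{1/4}fb^{1/4}\|_2^2\,d\mu\Big\},
\]
where $\|\cdot\|_2$ is the Hilbert norm of $S_2^k\ten\ell_2$. For invertible $a,b\in\D_k$, the function $h(z)=a^{z/4}f(z)b^{1/2-z/4}$ is bounded and analytic. Hence
\[
\|h(\theta)\|_2^2\le\int\|h\|_2^2\,d\mu\le2\|f\|^2.
\]
By (F3) with $\eta=\theta/2$, evaluation at $\theta$ has cb-norm at most $\sqrt2$ from $G$ to $C_q^*$. Conversely, by the definition of complex interpolation, every element of the open unit ball of $M_k([C,\OH]_\theta)$ equals $f(\theta)$ for some $f$ with $\|f\|\le1$. The adjoint of evaluation therefore embeds $C_q$ in $G^*=(R\oplus\OH)/G^\perp$. Passing to opposite operator spaces gives the assertion for $R_q$.
\end{proof}

\section{Sums of independent copies}\label{S2}

We first record a way to merge and split terms. For positive operators $P_1,P_2$,
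\begin{multline}\label{merge}
\big\{P_1^{1/2}r_1+P_2^{1/2}r_2:\|r_1\|_2^2+\|r_2\|_2^2\le1\big\}\\
=\big\{(P_1+P_2)^{1/2}r:\|r\|_2\le1\big\}.
\end{multline}
Indeed, the row $W=(P_1^{1/2}\ \ P_2^{1/2})$ has polar decomposition $W=(P_1+P_2)^{1/2}V$, and $WV^*=(P_1+P_2)^{1/2}$. Taking adjoints gives the same statement for multiplication on the right.

Let $D$ be a positive operator on a Hilbert space $H$ whose trace is a positive integer $N$, and put $\varphi=D/N$. Fix $m\ge1$. For $y\in S_1(\C^m\ten H)$ define
\[
K(y)=\inf\big\{\|u\|_1+\|r\|_2+\|c\|_2\big\},
\]
where the infimum runs over all decompositions
\begin{equation}\label{three}
y=u+(a\ten D)^{1/2}r+c\,(b\ten D)^{1/2},\qquad a,b\in\D_m.
\end{equation}
We identify $M_m$ with $M_m\ten1$.

\begin{lemma}\label{module}
$K$ is a seminorm, and $K(\xi y\zeta)\le\|\xi\|K(y)\|\zeta\|$ for $\xi,\zeta\in M_m$.
\end{lemma}

\begin{proof}
Given $a_1,a_2\in\D_m$ and nonzero $r_1,r_2$, put $t_i=\|r_i\|_2/(\|r_1\|_2+\|r_2\|_2)$. Apply \eqref{merge} to $t_ia_i\ten D$ and $t_i^{-1/2}r_i$. It gives
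\[
(a_1\ten D)^{1/2}r_1+(a_2\ten D)^{1/2}r_2=\big((t_1a_1+t_2a_2)\ten D\big)^{1/2}r
\]
with $\|r\|_2\le\|r_1\|_2+\|r_2\|_2$. This and its adjoint prove subadditivity, and homogeneity is clear. If $\|\xi\|\le1$ and $a\in\D_m$, then $\xi a^{1/2}=(\xi a\xi^*)^{1/2}V$ with $V$ unitary and $\xi a\xi^*\in\D_m$. So multiplying \eqref{three} on the left by $\xi$ gives a decomposition of no greater cost. The same holds on the right.
\end{proof}

Let $y^{[k]}$ be the operator on $\C^m\ten H^{\ten N}$ that acts as $y$ on $\C^m$ and the $k$-th copy of $H$, and as $\varphi$ on each other copy. Set
\[
\Phi(y)=\frac1N\sum_{k=1}^N\varepsilon_ky^{[k]}.
\]
The following is Junge's inequality \cite[Theorem 0.1]{J2} for tensor copies. We get the lower bound by testing against a product of unitaries, in the manner of the classical Riesz product proof of the $L_1$ Khintchine inequality. Test elements made of ordered products of square roots go back to \cite{J2}. Haagerup and Musat \cite{HM} proved the related two-term inequalities by duality and truncation.

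\begin{theorem}\label{copies}
For every $y\in S_1(\C^m\ten H)$,
\[
\tfrac38K(y)\le\mathbb E\|\Phi(y)\|_1\le K(y).
\]
\end{theorem}

\begin{proof}
For the upper bound we treat the terms of \eqref{three} separately. Clearly $\|\Phi(u)\|_1\le\|u\|_1$. Define $r_k$ like $r^{[k]}$, with $\varphi^{1/2}$ in place of $\varphi$, so that $\|r_k\|_2=\|r\|_2$. Then
\[
\Phi\big((a\ten D)^{1/2}r\big)=(a\ten\varphi^{\ten N})^{1/2}\,\frac1{\sqrt N}\sum_k\varepsilon_kr_k.
\]
By Cauchy--Schwarz and orthogonality of the signs, its expected trace norm is at most $\|r\|_2$. The third term is symmetric.

For the lower bound, use Hahn--Banach and $K\le\|\cdot\|_1$ to find a contraction $z$ on $\C^m\ten H$ with
\begin{equation}\label{HB}
\tr(zy)=K(y),\qquad|\tr(zy')|\le K(y')\quad\text{for all }y'.
\end{equation}
Define $\mathsf E:M_m\ten B(H)\to M_m$ by $\mathsf E(\xi\ten h)=\tr(\varphi h)\xi$. Taking $y'=(a\ten D)^{1/2}r$ in \eqref{HB} gives
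\[
N\tr\big(a\,\mathsf E(z^*z)\big)=\|z(a\ten D)^{1/2}\|_2^2\le1\qquad(a\in\D_m).
\]
Thus $\mathsf E(z^*z)\le1/N$, and likewise $\mathsf E(zz^*)\le1/N$. Put $v=z/2$ and
\[
s=\mathsf E\big((1-vv^*)^{1/2}\big),\qquad t=\mathsf E\big((1-v^*v)^{1/2}\big).
\]
Since $1-\lambda\le\sqrt{1-\lambda}\le1$ on $[0,1]$, both $s$ and $t$ lie between $1-\frac1{4N}$ and $1$. Consequently
\begin{equation}\label{close}
\|1-s^{k-1}\|+\|1-t^{N-k}\|\le\tfrac14\qquad(1\le k\le N).
\end{equation}

Let $U_k$ be the unitary
\[
\begin{pmatrix}(1-vv^*)^{1/2}&\varepsilon_kv\\-\varepsilon_kv^*&(1-v^*v)^{1/2}\end{pmatrix},
\]
acting on $\C^2\ten\C^m$ and the $k$-th copy of $H$, and as the identity on the other copies. The upper right entry $Z$ of $U_1U_2\cdots U_N$ is a contraction. Only $U_j$ involves $\varepsilon_j$ and the $j$-th copy of $H$, so we may compute $\mathbb E\tr(Z\varepsilon_ky^{[k]})$ one factor at a time. For $j\ne k$, averaging over $\varepsilon_j$ and applying $\tr(\varphi\,\cdot)$ to the $j$-th copy replaces $U_j$ by $\operatorname{diag}(s,t)$. Averaging $\varepsilon_kU_k$ leaves $\left(\begin{smallmatrix}0&v\\-v^*&0\end{smallmatrix}\right)$. Therefore
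\[
\mathbb E\tr\big(Z\varepsilon_ky^{[k]}\big)=\tr\big(s^{k-1}v\,t^{N-k}y\big)=\tfrac12\tr\big(z\,t^{N-k}y\,s^{k-1}\big).
\]
Lemma \ref{module} and \eqref{close} give $K(t^{N-k}ys^{k-1}-y)\le\frac14K(y)$. By \eqref{HB}, the last display has real part at least $\frac38K(y)$. Averaging over $k$, we obtain
\[
\mathbb E\|\Phi(y)\|_1\ge\operatorname{Re}\mathbb E\tr\big(Z\Phi(y)\big)\ge\tfrac38K(y).\qedhere
\]
\end{proof}

\section{Complete embedding of Haagerup tensor products}\label{S3}

\subsection{Embedding of the spaces $X(d)$}

Fix $m$, and fix $d\in M_n$ as in Theorem \ref{B}. Call a matrix \emph{admissible} if it equals $a\ten d+\rho$ for some $a\in\D_m$ and $\rho\in\D_{mn}$. Set
\[
\mathcal E=\big\{P^{1/4}wQ^{1/4}:P,Q\text{ admissible},\ \|w\|_2\le1\big\}\subset M_m\ten M_n.
\]
We shall see that this one set describes both the norm of $S_1^m(X(d))$ and the seminorm $x\mapsto K(x\ten g)$.

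\begin{lemma}\label{four}
The closed unit ball $\mathsf B$ of $S_1^m(X(d))$ satisfies
\[
\mathsf B\subset4\conv\mathcal E\qquad\text{and}\qquad\mathcal E\subset4\mathsf B.
\]
\end{lemma}

\begin{proof}
By (F1), $S_1^m(X(d))$ is a quotient of
\[
R_m\ten_h(R_n\oplus\OH_n)\ten_h(C_n\oplus\OH_n)\ten_hC_m.
\]
This space is the direct sum of four contractively complemented subspaces, each of the form $R_k\ten_h\OH_l\ten_hC_{k'}$. The dual of such a subspace is $M_{k,k'}(\OH_l)$. By (F3) and the bipolar theorem, its unit ball is the convex hull of the tuples
\[
(a^{1/4}w_ib^{1/4})_{i\le l},\qquad a\in\D_k,\quad b\in\D_{k'},\quad\sum_i\|w_i\|_2^2\le1.
\]
The quotient map sends these tuples to the following matrices:
\[
\begin{array}{l@{\qquad}l}
R_{mn}\ten_h\OH_1\ten_hC_{mn}:&\rho^{1/4}\,w\,\sigma^{1/4},\\[2pt]
R_m\ten_h\OH_n\ten_hC_{mn}:&(a\ten d)^{1/4}\,w\,\sigma^{1/4},\\[2pt]
R_{mn}\ten_h\OH_n\ten_hC_m:&\rho^{1/4}\,w\,(b\ten d)^{1/4},\\[2pt]
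R_m\ten_h\OH_{n^2}\ten_hC_m:&(a\ten d)^{1/4}\,w\,(b\ten d)^{1/4}.
\end{array}
\]
Here $a,b\in\D_m$, $\rho,\sigma\in\D_{mn}$ and $\|w\|_2\le1$ are arbitrary. If $\mathcal E_0$ is the set of matrices in this list, it follows that $\mathcal E_0\subset\mathsf B\subset4\conv\mathcal E_0$. Since $\mathcal E_0\subset\mathcal E$, the first inclusion holds.

Now let $P=a\ten d+\rho$ be admissible, and put $A=(a\ten d)^{1/4}$ and $\Delta=P^{1/4}-A$. The fourth root is operator monotone, so $\Delta\ge0$. The mixed terms in the expansion of $\tr(A+\Delta)^4$ are positive multiples of
\[
\tr(A^3\Delta),\quad\tr(A^2\Delta^2),\quad\tr(A\cdot\Delta A\Delta),\quad\tr(A\Delta^3),
\]
and these are nonnegative. Hence $\tr\Delta^4\le\tr P-\tr A^4=\tr\rho\le1$. (This is a special case of the Birman--Koplienko--Solomyak inequality \cite{BKS}.) In other words,
\[
P^{1/4}=(a\ten d)^{1/4}+\tilde\rho^{\,1/4}\quad\text{with}\quad\tilde\rho=\Delta^4\in\D_{mn}.
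\]
Treat $Q$ in the same way and expand $P^{1/4}wQ^{1/4}$. We get a sum of four elements of $\mathcal E_0$, which proves the second inclusion.
\end{proof}

For positive trace class operators $P,Q$ define, with $\inf\emptyset=\infty$,
\begin{align*}
\gamma_{P,Q}(x)&=\inf\big\{\|w\|_2:x=P^{1/4}wQ^{1/4}\big\},\\
\alpha_{P,Q}(x)&=\inf\big\{(\|r\|_2^2+\|c\|_2^2)^{1/2}:x=P^{1/2}r+c\,Q^{1/2}\big\}.
\end{align*}
Index the rows of $x$ by an orthonormal eigenbasis of $P$, with eigenvalues $\lambda_i$, and its columns by one of $Q$, with eigenvalues $\mu_k$. Minimizing entry by entry shows that the infima are attained when finite, and that
\begin{equation}\label{entries}
\gamma_{P,Q}(x)^2=\sum_{i,k}\frac{|x_{ik}|^2}{\sqrt{\lambda_i\mu_k}},
\qquad
\alpha_{P,Q}(x)^2=\sum_{i,k}\frac{|x_{ik}|^2}{\lambda_i+\mu_k}.
\end{equation}
Zero entries are omitted from these sums, and a nonzero entry over a zero denominator contributes $\infty$. Tensoring with $g$ turns the arithmetic mean in \eqref{entries} into the geometric mean.

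\begin{lemma}\label{means}
For all matrices $x$ and all positive matrices $P,Q$ of the same size,
\[
\gamma_{P,Q}(x)\le\alpha_{P\ten\omega,\,Q\ten\omega}(x\ten g)\le\sqrt3\,\gamma_{P,Q}(x).
\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_i$ and $\mu=\mu_k$. By \eqref{entries}, the coefficient of $|x_{ik}|^2$ in the square of the middle term is
\[
\sum_{j\ge0}\frac{2^{-j}}{4^{-j}\lambda+\mu}+\sum_{j\ge1}\frac{2^{-j}}{\lambda+4^{-j}\mu}
=\sum_{j\in\mathbb Z}\frac1{2^j\lambda+2^{-j}\mu}.
\]
This is infinite if $\lambda\mu=0$. Otherwise it equals $(\lambda\mu)^{-1/2}F(\sqrt{\lambda/\mu})$, where
\[
F(t)=\sum_{j\in\mathbb Z}\frac1{2^jt+(2^jt)^{-1}}.
\]
We need $1\le F\le3$. As $F(2t)=F(t)$, we may take $1\le t\le2$. The $j$-th term lies between $\frac12m_j$ and $m_j$, where $m_j=\min\{2^jt,(2^jt)^{-1}\}$. Finally, $\sum_jm_j=t+2/t\in[2,3]$.
\end{proof}

From now on $K$ is the seminorm of Section \ref{S2} for $H=\C^n\ten\ell_2$ and $D=d\ten\omega$.

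\begin{lemma}\label{key}
Let $x\in M_m\ten M_n$.
\begin{itemize}
\item[(i)] If $x\in\mathcal E$, then $K(x\ten g)\le4$.
\item[(ii)] If $K(x\ten g)<1$, then $x\in\sqrt2\,\mathcal E$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose admissible $P=a\ten d+\rho$ and $Q=b\ten d+\sigma$ with $\gamma_{P,Q}(x)\le1$. Apply Lemma \ref{means}, and split each of the two resulting terms by \eqref{merge}. This gives
\[
x\ten g=\Big[(\rho\ten\omega)^{1/2}r'+c'(\sigma\ten\omega)^{1/2}\Big]+(a\ten D)^{1/2}r+c\,(b\ten D)^{1/2}
\]
with $\|r'\|_2^2+\|c'\|_2^2+\|r\|_2^2+\|c\|_2^2\le3$. Take the bracket as the term $u$ in \eqref{three}. Since $\tr\omega=\frac43$, Cauchy--Schwarz yields
\[
K(x\ten g)\le\sqrt{4/3}\,\big(\|r'\|_2+\|c'\|_2\big)+\|r\|_2+\|c\|_2\le\sqrt{14}<4.
\]

(ii) Decompose $x\ten g$ as in \eqref{three}, with $\|u\|_1+\|r\|_2+\|c\|_2\le1$. Let $e=1_{mn}\ten e_{00}$ and $\Pi(y)=ey+(1-e)ye$. The map $\Pi$ fixes $x\ten g$ and is contractive on $S_2$. Since $e$ commutes with $a\ten D$ and $b\ten D$, applying $\Pi$ gives
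\begin{equation}\label{cut}
x\ten g=eu+(1-e)ue+(a\ten D)^{1/2}\Pi(r)+\Pi(c)(b\ten D)^{1/2}.
\end{equation}
The polar decomposition of $eu$ has the form $eu=\|eu\|_1(\rho\ten e_{00})V$, with $\rho\in\D_{mn}$ and $V$ a partial isometry. As $\omega e_{00}=e_{00}$, we can write
\[
eu=(\rho\ten\omega)^{1/2}r',\qquad r'=\|eu\|_1(\rho^{1/2}\ten e_{00})V,\qquad\|r'\|_2\le\|u\|_1.
\]
In the same way $(1-e)ue=c'(\sigma\ten\omega)^{1/2}$, with $\sigma\in\D_{mn}$ and $\|c'\|_2\le\|u\|_1$. Put $P=a\ten d+\rho$ and $Q=b\ten d+\sigma$, and merge the terms of \eqref{cut} in pairs by \eqref{merge}. Lemma \ref{means} then gives
\[
\gamma_{P,Q}(x)^2\le\alpha_{P\ten\omega,\,Q\ten\omega}(x\ten g)^2\le2\|u\|_1^2+\|r\|_2^2+\|c\|_2^2\le2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Since $K$ is a seminorm, Lemmas \ref{four} and \ref{key} show that
\[
\frac1{4\sqrt2}\,\|x\|_{S_1^m(X(d))}\le K(x\ten g)\le16\,\|x\|_{S_1^m(X(d))}.
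\]
We have $(id\ten J_d)(x)=\Phi(x\ten g)$ and $\frac38\cdot\frac1{4\sqrt2}>\frac1{16}$. So Theorem \ref{copies} gives
\[
\tfrac1{16}\|x\|_{S_1^m(X(d))}\le\mathbb E\|(id\ten J_d)(x)\|_1\le16\,\|x\|_{S_1^m(X(d))}
\]
for every $m$. The space $L_1(\{\pm1\}^N;S_1)$ is a block diagonal subspace of $S_1$, and (F2) completes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{C} and \ref{A}}

We approximate by finite-dimensional quotients before diagonalizing, which avoids unbounded operators.

\begin{lemma}\label{model}
Let $Y_1$ be a quotient of $R_k\oplus\OH_k$, let $Y_2$ be a quotient of $C_k\oplus\OH_k$, and let $\delta>0$. There is a matrix $d$ as in Theorem \ref{B} such that $Y_1$ embeds in $R(d)$ and $Y_2$ embeds in $C(d)$, each with cb-distortion at most $1+\delta$.
\end{lemma}

\begin{proof}
Write the quotient map onto $Y_1$ as $(\xi,\eta)\mapsto S\xi+T\eta$. Let $l=\dim Y_1$, and choose a bijective complete contraction $V:R_l\to Y_1$. Replacing $S$ by $(S,\delta V):R_{k+l}\to Y_1$ changes the quotient matrix norms by a factor of at most $1+\delta$. So we may assume that $S$ is onto.

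By (F1), restricting $S$ to $(\ker S)^\perp$ does not change the quotient structure. We can thus identify $Y_1$ with $\C^l$ so that $S$ is the identity. The polar decomposition gives $T=|T^*|U$ and $|T^*|=TU^*$. By (F1) again, we may replace $T$ by $|T^*|$ and diagonalize it by a unitary. The resulting space is $R(d_1)$, where $d_1=|T^*|^4$.

The same argument turns $Y_2$ into some $C(d_2)$. Take $d=\operatorname{diag}(d_1,d_2,t)$, with the scalar $t>0$ chosen to make $\frac43\tr d$ an integer. The coordinate inclusions $R(d_1)\to R(d)$ and $C(d_2)\to C(d)$ are completely contractive, and so are the coordinate projections back. The inclusions are therefore complete isometries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
As $\ten_h$ is injective, it is enough to treat the case where there are complete quotient maps $\pi_1:R\oplus\OH\to X_1$ and $\pi_2:C\oplus\OH\to X_2$. Let $I$ be the directed set of finite-dimensional subspaces $F\subset\ell_2$. Give $X_j^F=\pi_j(F\oplus F)$ the quotient structure defined by the restriction of $\pi_j$ to $F\oplus F$. By Lemma \ref{model} with $256(1+\delta)^2\le300$, injectivity and Theorem \ref{B}, there are embeddings
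\[
J_F:X_1^F\ten_hX_2^F\to S_1,\qquad\|J_F\|_{cb}\le300,\quad\|J_F^{-1}\|_{cb}\le1.
\]

Any lifting of a finite matrix over $X_j$ has all its entries in some $F\oplus F$. Hence the norms of that matrix over $X_j^F$ are defined for large $F$ and decrease to its norm over $X_j$. The Haagerup norm is an infimum of products of such norms over finite matrix factorizations. It follows that, for $x$ in the algebraic tensor product $M_m\ten X_1\ten X_2$,
\begin{equation}\label{limit}
\lim_F\|x\|_{S_1^m(X_1^F\ten_hX_2^F)}=\|x\|_{S_1^m(X_1\ten_hX_2)}.
\end{equation}

Let $\mathcal U$ be an ultrafilter on $I$ containing every tail, and let $\mathcal B=\ell_\infty(I;B(\ell_2))$. Define $J:X_1\ten X_2\to\mathcal B^*$ by
\[
\big\langle Jx,(b_F)_{F\in I}\big\rangle=\lim_{\mathcal U}\langle J_Fx,b_F\rangle.
\]
The unit ball of $M_m(\mathcal B)$ is the product of the unit balls of its coordinates. By (F2), therefore,
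\[
\|(id\ten J)x\|_{S_1^m(\mathcal B^*)}=\lim_{\mathcal U}\|(id\ten J_F)x\|_1.
\]
Together with \eqref{limit} and (F2), this shows that $J$ extends to an embedding of $X_1\ten_hX_2$ in $\mathcal B^*$ with $\|J\|_{cb}\le300$ and $\|J^{-1}\|_{cb}\le1$. The algebra $\mathcal B$ is injective, so $\mathcal A=\mathcal B^{**}$ is QWEP by (F4). Its predual is $\mathcal B^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The natural operator space structure of $S_q$ is $C_q\ten_hR_q$, and $\ell_q$ is its diagonal \cite{P2}. Apply Lemma \ref{exercise} and Theorem \ref{C}.
\end{proof}

\begin{thebibliography}{BDK}

\bibitem[BKS]{BKS} M.~Sh. Birman, L.~S. Koplienko and M.~Z. Solomyak, \emph{Estimates of the spectrum of a difference of fractional powers of selfadjoint operators}, Izv. Vyssh. Uchebn. Zaved. Mat. (1975), no.~3, 3--10.

\bibitem[BDK]{BDK} J. Bretagnolle, D. Dacunha-Castelle and J.-L. Krivine, \emph{Lois stables et espaces $L^p$}, Ann. Inst. H. Poincar\'e Sect. B \textbf{2} (1966), 231--259.

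\bibitem[ER]{ER} E.~G. Effros and Z.-J. Ruan, \emph{Operator Spaces}, Oxford University Press, 2000.

\bibitem[HM]{HM} U. Haagerup and M. Musat, \emph{On the best constants in noncommutative Khintchine-type inequalities}, J. Funct. Anal. \textbf{250} (2007), 588--624.

\bibitem[J1]{J1} M. Junge, \emph{Embedding of the operator space $OH$ and the logarithmic `little Grothendieck inequality'}, Invent. Math. \textbf{161} (2005), 225--286.

\bibitem[J2]{J2} M. Junge, \emph{Operator spaces and Araki--Woods factors: a quantum probabilistic approach}, Int. Math. Res. Pap. (2006); arXiv:math/0504255.

\bibitem[JP1]{JP1} M. Junge and J. Parcet, \emph{Operator space $L_p$ embedding theory I}, arXiv:0706.0550; published as \emph{Operator space embedding of Schatten $p$-classes into von Neumann algebra preduals}, Geom. Funct. Anal. \textbf{18} (2008), 522--551.

\bibitem[JP2]{JP2} M. Junge and J. Parcet, \emph{Mixed-norm inequalities and operator space $L_p$ embedding theory}, Mem. Amer. Math. Soc. \textbf{203} (2010), no.~953.

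\bibitem[JP3]{JP3} M. Junge and J. Parcet, \emph{A transference method in quantum probability}, Adv. Math. \textbf{225} (2010), 389--444; arXiv:0802.1593.

\bibitem[K]{K} E. Kirchberg, \emph{On non-semisplit extensions, tensor products and exactness of group $C^*$-algebras}, Invent. Math. \textbf{112} (1993), 449--489.

\bibitem[O]{O} N. Ozawa, \emph{About the QWEP conjecture}, Internat. J. Math. \textbf{15} (2004), 501--530.

\bibitem[P1]{P1} G. Pisier, \emph{The operator Hilbert space $OH$, complex interpolation and tensor norms}, Mem. Amer. Math. Soc. \textbf{122} (1996), no.~585.

\bibitem[P2]{P2} G. Pisier, \emph{Non-commutative vector valued $L_p$-spaces and completely $p$-summing maps}, Ast\'erisque \textbf{247} (1998).

\bibitem[P3]{P3} G. Pisier, \emph{Introduction to Operator Space Theory}, Cambridge University Press, 2003.

\bibitem[PW]{PW} W. Pusz and S.~L. Woronowicz, \emph{Functional calculus for sesquilinear forms and the purification map}, Rep. Math. Phys. \textbf{8} (1975), 159--170.

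\bibitem[X]{X} Q. Xu, \emph{Embedding of $C_q$ and $R_q$ into noncommutative $L_p$-spaces, $1\le p<q\le2$}, Math. Ann. \textbf{335} (2006), 109--131.

\end{thebibliography}

\end{document}
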